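\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\GL}{\on{GL}}
\newcommand{\tr}{\on{tr}}
\newcommand{\val}{\on{val}}
\newcommand{\Wh}{\on{Wh}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Galois twists of geometric crystals]
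{Galois twists of geometric crystals\\ and the lifting from non-split tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braverman and Kazhdan conjectured a formula for the Langlands lifting from a
non-split torus to $p$-adic $\GL(n)$, obtained by twisting the split formula by a
birational action of the symmetric group. We show that it fails for every cubic
extension and every choice of the action. For Bessel distributions we decide the
question in all degrees: twisting, corrected by a norm residue character, gives the
right answer precisely for cyclic extensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\ssec{What is the problem?}

Let $F$ be a $p$-adic field and $E/F$ a field extension of degree $n$.

\sssec{}

A character $\theta$ of $E^\times$ gives an $n$-dimensional representation
$\on{Ind}\theta$ of the Weil group of $F$. The local Langlands correspondence
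turns it into a representation $\pi_\theta$ of $\GL_n(F)$. One would like to
write $\pi_\theta$ down.

For $n=2$ this is done by the Weil representation. If $E$ is replaced by the
split algebra $F^n$, it is done by parabolic induction. Kazhdan \cite{Ka3}
proposed to treat the general case as a \emph{Galois form} of the split one.
A precise version was put forward by Braverman and Kazhdan in
\cite[Sect.~8]{BK}, and the Weyl group actions that it requires gave rise to the
theory of geometric crystals \cite{BeK}.

\sssec{} \label{sss:conj}

Here is the recipe. The representation $\pi_\theta$ can be recovered from the
Rankin--Selberg factors $\gamma(s,\sigma\times\pi_\theta,\psi)$ of \cite{JPSS},
where $\sigma$ runs over representations of $\GL_m(F)$ with $m=n-1$.

For the split torus $\Gm^m\times\Gm^n$, the $\gamma$-factor is the Mellin
transform of the direct image of $\psi(f)|\omega|$ along
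$$\Gm^{m\times n}\to\Gm^m\times\Gm^n.$$
This map takes products along rows and columns, $f$ is the sum of all entries, and
$\omega$ is the invariant top form.

The action of $\fS_m\times\fS_n$ on the target lifts to a \emph{birational} action
on the source, which fixes $f$ and multiplies $\omega$ by the sign. One descends
along $\fS_m$ to pass from $\Gm^m$ to $\GL_m$, and twists along $\fS_n$ to pass from
$\Gm^n$ to $T_E:=\on{Res}_{E/F}\Gm$. Integrating $\psi(f)|\omega|$ over the
$F$-points of the fibers then gives a distribution $\Phi_{E,m}$ on
$\GL_m(F)\times E^\times$.

The \emph{Braverman--Kazhdan lifting conjecture} says that, up to normalization,
$\Phi_{E,m}$ acts on $\sigma\otimes\theta$ by
$\gamma(s,\sigma\times\pi_\theta,\psi)$.

\ssec{The counterexample}

The first case beyond the Weil representation is $(m,n)=(2,3)$.

\sssec{} \label{sss:family}

We will show that in this case the twist does not depend on the choice of the
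birational action (Proposition~\ref{p:unique}). Let $g\in\GL_2(F)$ be split and
regular semisimple, and let $z\in E^\times$ satisfy $N(z)=\det g$. Then the fiber
integral over $(g,z)$ is the case $\kappa=\mu=1$ of
\begin{equation} \label{e:Phi}
\Phi_{\kappa,\mu}(g,z)=\iint
\psi\Bigl(x+\frac{\tr g}{y}+\frac{N(y+z)}{xy^2}\Bigr)
\kappa(x)\mu(y)\,d^\times x\,d^\times y .
\end{equation}

We allow a unitary character $\kappa$ and a quasi-character $\mu$ of $F^\times$ so
that the outcome does not hinge on normalizations. Both are to be expected. A
quadratic character occurs in the formulas for the Weil representation
\cite[\S1]{JL}, and a power of $|y|$ is needed to make kernels on $\GL_2$
compatible with constant terms, cf.\ \cite{La,LN}.

\begin{thm} \label{t:main}
Let $E/F$ be a cubic field extension. Suppose that a distribution on
$\GL_2(F)\times E^\times$ represents $\gamma(s,\sigma\times\pi_\theta,\psi)$, and
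that over split regular $g$ it equals $h(g)\Phi_{\kappa,\mu}$, where $h$ is locally
constant and nowhere zero. Then $\kappa\neq1$ and $\kappa\circ N=1$. In particular:

\smallskip

\noindent{\em(a)} The Braverman--Kazhdan lifting conjecture is false for every
cubic field extension of every $p$-adic field.

\smallskip

\noindent{\em(b)} If $E/F$ is not Galois, no choice of $\kappa$ and $\mu$ repairs it.
\end{thm}

The meaning of the improper integral \eqref{e:Phi} is fixed in
Sect.~\ref{sss:reg}, and that of the word ``represents'' in Sect.~\ref{sss:represents}.

\sssec{}

The exception left open by Theorem~\ref{t:main} does occur on the diagonal torus
of $\GL_2$. There the correct kernel is known from Tate's theory:
\begin{equation} \label{e:K}
\CK(t,z)=\int_{a\in E,\ N(a)=t_1}\psi(\tr_{E/F}(a+z/a))\,da,
\qquad t_1t_2=N(z),
\end{equation}
where $da$ is the invariant measure.

\begin{thm} \label{t:torus}
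Let $E/F$ be a cubic field extension. There exists $\mu$ such that
$\Phi_{\kappa,\mu}(t,z)$ is a constant multiple of $\CK(t,z)$ if and only if
$\kappa\neq1$ and $\kappa\circ N=1$. In that case $\Phi_{\kappa,\kappa}=\CK$, for a
suitable normalization of $da$.
\end{thm}

\ssec{Extensions of arbitrary degree}

A generic representation is also determined by its Bessel distribution $B_\pi$, the
Whittaker average $\Wh(\Theta_\pi)$ of its character. In this form the twisting
principle can be tested for every $n$.

\sssec{}

The character of a principal series representation is a direct image from the
Grothendieck--Springer space. The birational $\fS_n$-action on this space is a basic
example of an action coming from a geometric crystal \cite{BeK}. Twisting by $E$
gives the case $\kappa=1$ of the function
\begin{equation} \label{e:S}
S_{\kappa,\theta}(g)=|D_G(g)|^{-1/2}\,\kappa(\delta(g))\sum_{z}\theta(z),
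\qquad \delta(g):=\det(e,ge,\dots,g^{n-1}e).
\end{equation}

Here $g\in G=\GL_n(F)$ is regular semisimple, $D_G$ is the Weyl discriminant, $z$
runs over the elements of $E$ with the same characteristic polynomial as $g$, and
$e$ is a cyclic vector. We take $\kappa$ trivial on $N(E^\times)$, so that the
choice of $e$ does not matter.

\begin{thm} \label{t:Bessel}
Let $E/F$ be a field extension of degree $n$, and let $\kappa$ be a character of
$F^\times/N(E^\times)$. The following are equivalent:

\smallskip

\noindent{\em(i)} For every unitary $\theta$, the distribution
$\Wh(S_{\kappa,\theta})$ exists and is a non-zero multiple of $B_{\pi_\theta}$;

\smallskip

\noindent{\em(ii)} $E/F$ is cyclic and $\kappa$ has order $n$.
\end{thm}

Thus, for $n\geq2$, the uncorrected twist is wrong for every field $E$. The corrected
twist is right for all cyclic extensions, including the wildly ramified ones.

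\ssec{Why does twisting fail?}

\sssec{}

When $\theta$ is very ramified, so is $\pi_\theta$. Hence any kernel for the lifting,
once paired with a test function on the group, must be locally constant in
$z\in E^\times$.

The twisted fiber in \eqref{e:Phi} is birational to the surface $uv=N(y+z)$, which
acquires a singularity of type $A_2$ when $z$ is a scalar. This point contributes
the term
$$\int\val N(y+z)\,dy$$
to the fiber integral. If $E$ is split, the term is a sum of three integrals, each
independent of $z$ by a translation. If $E$ is a field, it detects the distance
from $z$ to $F$, and so it is not locally constant.

\ssec{Relation to earlier work}

\sssec{}

Over a finite field, twisting by the Weyl group does produce the correct
$\gamma$-functions; see \cite{BK,CN,LL}. For Bessel functions of finite principal
series in terms of geometric crystals, see \cite{CGZ}. Our results do not affect
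these statements, nor the conjectures of \cite{BK} on Schwartz spaces and Poisson
summation. The construction of the cubic lifting in \cite{Ka2} uses a different
mechanism, the minimal representation of $D_4$.

\sssec{}

The singular term above is a form of the subregular Shalika germ, cf.\ \cite{Re}. The
factor $\kappa(\delta(g))$ is an endoscopic transfer factor, written in the spirit of
\cite{Ko}. The main input for Theorem~\ref{t:Bessel} is the character identity for
cyclic automorphic induction, due to Kazhdan \cite{Ka1} and Henniart--Herb
\cite{HH}; the implication (ii)$\Rightarrow$(i) is a short deduction from it.

\sssec{}

We study the distribution $\Phi_{E,m}$ itself only for $(m,n)=(2,3)$. We do not
propose a substitute formula for non-cyclic extensions.

\ssec{Plan of the paper}

In Sect.~\ref{s:action} we classify the birational actions and derive \eqref{e:Phi}.
In Sect.~\ref{s:sing} we isolate its singular term. Theorems~\ref{t:main},
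\ref{t:torus} and \ref{t:Bessel} are proved in Sects.~\ref{s:gamma}, \ref{s:cyclic}
and \ref{s:Bessel}, respectively. The last section is independent of the others.

\ssec{Notation}

The field $F$ is a finite extension of $\BQ_p$, with ring of integers $\CO$,
uniformizer $\varpi$ and residue field of order $q$. We extend $|\cdot|$ and $\val$
to $E$, and write $N=N_{E/F}$. The additive character $\psi$ is trivial on $\CO$ and
non-trivial on $\varpi^{-1}\CO$. The measure $d^\times x$ gives $\CO^\times$
volume $1$. In Sects.~\ref{s:action}--\ref{s:cyclic} the extension $E$ is cubic.

\section{The birational action} \label{s:action}

This section is purely algebraic. Its goal is to identify the twisted variety, in a
way that does not depend on formulas for the action of $\fS_3$.

\ssec{Admissible actions}

\sssec{}

Let $Y=\Gm^{2\times3}$, with coordinates $a_i,b_i$, $i=1,2,3$. Put
$$t_1=a_1a_2a_3,\qquad t_2=b_1b_2b_3,\qquad z_i=a_ib_i,\qquad f=\sum_i(a_i+b_i).$$
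We obtain a map
$$\mathsf p:Y\to S:=\{(t,z)\in\Gm^2\times\Gm^3\mid t_1t_2=z_1z_2z_3\}.$$
Let $\omega$ and $\omega_S$ be the standard invariant top forms on the tori $Y$ and
$S$. The group $\fS_3$ acts on $S$ by permuting the $z_i$, and multiplies $\omega_S$
by the sign.

Call a birational action of $\fS_3$ on $Y$ \emph{admissible} if $\mathsf p$ is
equivariant, $f$ is invariant, and $\omega$ is multiplied by the sign. These are the
properties required in Sect.~\ref{sss:conj}.

\sssec{}

Introduce the functions
$$y=a_1a_2+a_1b_3+b_2b_3,\qquad u=(a_1+b_2)(y+z_3),\qquad
c(y)=\prod_i(y+z_i).$$

\begin{lem} \label{l:coord}
The map $(\mathsf p,y,u):Y\dashrightarrow Y_1:=S\times\Gm^2$ is birational, and
$$f=\frac1y\Bigl(u+\frac{c(y)}u+t_1+t_2\Bigr),\qquad
\omega/\omega_S=\pm\frac{dy}y\wedge\frac{du}u .$$
\end{lem}

\begin{proof}
Put $v=(a_2+b_3)(y+z_1)$. Expanding gives
$$u=y(a_1+b_2+a_3)-t_1,\quad v=y(b_1+a_2+b_3)-t_2,\quad
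(a_1+b_2)(a_2+b_3)=y+z_2 .$$
Hence $u+v=yf-t_1-t_2$ and $uv=c(y)$, which proves the formula for $f$.

A fiber of $\mathsf p$ has coordinates $(a_1,a_2)$. Put $r=a_1a_2$ and $s=a_1+b_2$.
Then
$$s=(r+z_2)/a_2,\qquad y=r(1+z_3s/t_1),\qquad u=s(y+z_3).$$
So each step in
$$(a_1,a_2)\mapsto(r,a_2)\mapsto(r,s)\mapsto(y,s)\mapsto(y,u)$$
multiplies one coordinate, or its inverse, by a function of the other. Such a step is
birational and preserves the logarithmic $2$-form up to sign.
\end{proof}

\sssec{}

By the lemma, permuting the $z_i$ while fixing $t$, $y$ and $u$ is an admissible
action. We call it the \emph{standard} one. Up to conjugacy, there is no other:

\begin{prop} \label{p:unique}
Every admissible action is conjugate to the standard one by a birational
automorphism of $Y$ that preserves $\mathsf p$, $f$ and $\omega$.
\end{prop}

\ssec{Proof of Proposition~\ref{p:unique}}

\sssec{}

Let $Z=S\times\BA^1$ and $k=F(Z)$. The fibers of $(\mathsf p,f):Y_1\to Z$ are the
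open subsets $\{yu\neq0\}$ of the Weierstrass cubics
\begin{equation} \label{e:curve}
u^2-(fy-t_1-t_2)u+c(y)=0 .
\end{equation}
They are geometrically integral curves, so the map is flat. The cubic is smooth when
$f=t_1+t_2=0$ and the $z_i$ are distinct. Hence \eqref{e:curve} defines an elliptic
curve $\CE$ over $k$, with origin $O$ at infinity. The form
$$\omega/(\omega_S\wedge df)=\pm\frac{dy}{2u-fy+t_1+t_2}$$
is its invariant differential.

The generic fiber $\CE^\circ$ of $Y_1\to Z$ is the complement in $\CE$ of $O$ and
the points with $(y,u)$-coordinates
$$P_i=(-z_i,0),\quad i=1,2,3,\qquad Q_j=(0,-t_j),\quad j=1,2 .$$

\begin{lem} \label{l:MW}
The group $\CE(k)$ is generated by the $P_i$ and $Q_j$, subject only to the relations
$P_1+P_2+P_3=0$ and $Q_1+Q_2=0$.
\end{lem}

\begin{proof}
The torus $Y_1$ has trivial divisor class group, hence so does $\CE^\circ$. Therefore
the $P_i$ and $Q_j$ generate $\on{Pic}^0(\CE)=\CE(k)$, and the relations are the
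divisors of the units on $\CE^\circ$.

The divisor on $Y_1$ of such a unit does not dominate $Z$. As $Y_1\to Z$ is flat
with integral fibers, this divisor is pulled back from $Z$, where it is principal.
So, modulo $k^\times$, every unit on $\CE^\circ$ is a unit on $Y_1$, i.e., a monomial
in $u$ and $y$. The divisors of $u$ and $y$ give the two relations.
\end{proof}

\sssec{} \label{sss:cocycle}

An admissible action differs from the standard one by $k$-automorphisms of the curve
$\CE$ that preserve the invariant differential. In characteristic zero these are
translations. So the difference is a $1$-cocycle of $\fS_3$ with values in
$$\CE(k)\simeq(\BZ^3/\BZ)\oplus\BZ ,$$
and it is enough to show that this cocycle is a coboundary.

We have $H^1(\fS_3,\BZ)=0$. By Shapiro's lemma,
$$H^1(\fS_3,\BZ^3/\BZ)=\ker\bigl(H^2(\fS_3,\BZ)\to H^2(\fS_2,\BZ)\bigr).$$
This is the group of characters of $\fS_3$ that are trivial on a transposition, so
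it vanishes. \qed

\ssec{The twisted integral}

\sssec{}

Let $S_E=\{(t,z)\in\Gm^2\times T_E\mid t_1t_2=N(z)\}$, and put $x=u/y$. By
Proposition~\ref{p:unique}, the twist of $Y$ along any admissible action is
birational to $S_E\times\Gm^2$, with
\begin{equation} \label{e:f}
f=x+\frac{\tau}y+\frac{N(y+z)}{xy^2},\qquad \tau:=t_1+t_2,
\end{equation}
and with fiber measure a constant multiple of $d^\times x\,d^\times y$.

Descent along $\fS_2$ does not change the fiber over a split regular $g$: it is the
fiber over the eigenvalues $(t_1,t_2)$ of $g$. We thus arrive at \eqref{e:Phi}.

\sssec{Regularization} \label{sss:reg}

For an integer $R\geq0$, let $\psi_R$ equal $\psi$ on $\varpi^{-R}\CO$ and $0$
elsewhere. For a union $C\subset F^\times$ of cosets of $\CO^\times$, with
$1\in C$, put
$$\Phi^{R,C}(\tau,z)=\int_{y\in C}\int_{x\in F^\times}
\psi_R(f)\,\kappa(x)\mu(y)\,d^\times x\,d^\times y .$$
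We allow any $C$ for which this converges absolutely when $z\notin F$, for instance
any compact one.

Let $M$ be either $(F^\times)^2$, viewed as diagonal matrices, or the open set of
split regular elements of $\GL_2(F)$. Put
$$M_E=\{(g,z)\in M\times E^\times\mid\det g=N(z)\}.$$
This is an open subset of a group, and we use the Haar measure of that group to
regard functions on $M_E$ as distributions.

By $\Phi_{\kappa,\mu}$ we mean \emph{any} distribution on $M_E$ that is a limit of
functions $\Phi^{R,C}(\tr g,z)$, as $R\to\infty$ and $C$ exhausts $F^\times$. The
limit may be taken in the sense of distributions, or almost everywhere if the result
is locally integrable. Our negative results apply to all such limits.

\begin{lem} \label{l:conv}
If $\mu$ is unitary, then $C=F^\times$ is allowed.
\end{lem}

\begin{proof}
Fix $R$, $\tau$ and $z\notin F$. Let $V(y)$ be the $d^\times x$-volume of
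$\{x:|f|\leq q^R\}$. It is bounded when $y$ stays in a compact subset of $F^\times$,
because $N(y+z)\neq0$.

For large $|y|$, the element $\eta=N(y+z)/y^2$ has $|\eta|=|y|$. The condition on $f$
forces $|1+\eta/x^2|=O(|y|^{-1/2})$, so $V(y)=O(|y|^{-1/2})$.

For small $|y|$, the condition keeps $u=xy$ in a compact subset of $F^\times$ and
forces $|u^2+\tau u+N(z)|=O(|y|)$, so $V(y)=O(|y|^{1/2})$.

Hence $\int V(y)\,d^\times y<\infty$.
\end{proof}

\section{The singularity along the scalars} \label{s:sing}

We now determine how $\Phi_{\kappa,\mu}$ varies when $z$ moves near $1$ with its norm
fixed. Only a small disc in the variable $y$ will contribute, which is why the
regularization plays no role.

\ssec{The inner integral}

Fix $0<\eps<1$ such that $\kappa(s)=1$ whenever $|s-1|\leq\eps$. Put
$$\ell_\kappa=\val\ \text{ if }\kappa=1,\qquad \ell_\kappa=\kappa\ \text{ otherwise}.$$
For $b\in F$ and $\eta\in F^\times$, let
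$$I^R(b,\eta)=\int_{F^\times}\psi_R(b+x+\eta/x)\,\kappa(x)\,d^\times x .$$

\begin{lem} \label{l:Kl} \hfill

\noindent{\em(a)} If $|\eta'-\eta|\leq\eps\min(|\eta|,|\eta|^{1/2})$, then
$I^R(b,\eta')=I^R(b,\eta)$ for all $b$ and $R$.

\smallskip

\noindent{\em(b)} There are constants $\alpha$ and $\beta\neq0$, depending only on
$\kappa$, such that
$$I^R(b,\eta)=\psi(b)\,(\alpha+\beta\,\ell_\kappa(\eta))$$
whenever $|\eta|\leq1$, $|b|\leq q^R$ and $R$ is large in terms of $\kappa$.
\end{lem}

\begin{proof}
The function $\psi_R$ is invariant under translation by $\CO$.

For (a), consider first the region $|x|\geq|\eta|^{1/2}$. There
$(\eta'-\eta)/x\in\CO$, so the two integrands agree. In the complementary region,
substitute $x\mapsto x\eta'/\eta$ in $I^R(b,\eta')$. This preserves the region and the
value of $\kappa$. The phase becomes $b+x\eta'/\eta+\eta/x$, which is congruent to
$b+x+\eta/x$ modulo $\CO$.

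For (b), split the domain into $|x|>1$, $|x|<|\eta|$, and the annulus between them.
Writing $\mathsf g(\kappa)=\int_{|x|>1}\psi_R(x)\kappa(x)d^\times x$, which is
independent of large $R$, we get
$$\psi(-b)I^R(b,\eta)=\mathsf g(\kappa)+\kappa(\eta)\,\mathsf g(\kappa^{-1})
+\int_{|\eta|\leq|x|\leq1}\kappa(x)\,d^\times x .$$
If $\kappa=1$, this has the required form with $\beta=1$. If $\kappa$ is ramified,
the last integral vanishes, and $\beta=\mathsf g(\kappa^{-1})$ is a non-zero Gauss
sum. If $\kappa$ is unramified with $\zeta=\kappa(\varpi)\neq1$, then
$$\beta=-\frac{\zeta}{q-1}-\frac{\zeta}{1-\zeta}
=-\frac{\zeta(q-\zeta)}{(q-1)(1-\zeta)}\neq0 .$$
\end{proof}

\ssec{The germ}

\sssec{} \label{sss:germ}

For $w\in E$ define
$$\Gamma_\kappa(w)=\int_F\bigl(\ell_\kappa(N(s+w))-\ell_\kappa(s^3)\bigr)\,ds .$$
The integrand vanishes for $|s|\geq|w|/\eps$. Changing variables in a large ball gives
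\begin{equation} \label{e:homog}
\Gamma_\kappa(w+s_0)=\Gamma_\kappa(w),\qquad
\Gamma_\kappa(\lambda w)=|\lambda|\,\kappa(\lambda)^3\,\Gamma_\kappa(w),
\end{equation}
for $s_0\in F$ and $\lambda\in F^\times$.

The integrand does not change if $w$ is moved by at most $\eps$ times its distance to
$F$. So $\Gamma_\kappa$ is locally constant on $E-F$. By \eqref{e:homog}, it is
continuous on $E$ and vanishes on $F$.

\begin{lem} \label{l:germ}
The function $\Gamma_\kappa$ is identically zero if and only if $\kappa\neq1$ and
$\kappa\circ N=1$.
\end{lem}

\begin{proof}
Let $\kappa=1$ and $w\notin F$. After a translation, $|w|$ is the distance from $w$
to $F$. Then $|s+w|=\max(|s|,|w|)$ for all $s\in F$, and
$$\Gamma_1(w)=3\int_{|s|<|w|}(\val w-\val s)\,ds<0 .$$

Now let $\kappa\neq1$, and put $\nu=\kappa\circ N$. The integrand is
$\nu(s+w)-\nu(s)$, so $\nu=1$ implies $\Gamma_\kappa=0$.

Assume that $\nu\neq1$. Choose a non-trivial additive character $\Psi$ of $E$ that is
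trivial on $F$, and let $\CB\subset E$ be the ball around $0$ of large radius $L$.
For $w\in\CB$ we have
$$\Gamma_\kappa(w)=\int_{\CB\cap F}\nu(s+w)\,ds-\int_{\CB\cap F}\nu(s)\,ds
+\int_{F-\CB}(\nu(s+w)-\nu(s))\,ds .$$
The last two terms are invariant under translations of $w$ of size at most $\eps L$,
and $\Psi$ is non-trivial on these translations. Therefore
$$\int_\CB\Gamma_\kappa(w)\Psi(w)\,dw
=\on{vol}(\CB\cap F)\int_\CB\nu(w)\Psi(w)\,dw .$$
For ramified $\nu$, the integral on the right is a non-zero Gauss sum. For unramified
$\nu$, it is a non-zero multiple of $1-\nu(\varpi_E)^{-1}$. So $\Gamma_\kappa\neq0$.
\end{proof}

\ssec{The singular term}

The following is the main computation of the paper.

\begin{prop} \label{p:sing}
Let $\tau$ range over a bounded subset of $F$. There exist a compact open subgroup
$V\subset E^\times$ and a constant $c_0\neq0$ such that, for all large $R$ and all $C$,
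the difference
$$\Phi^{R,C}(\tau,z)-c_0\,\psi(-\tau)\,\Gamma_\kappa(z-1),\qquad z\in V-F,$$
depends on $z$ only through $N(z)$.
\end{prop}

\begin{proof}
Choose $0<\rho<1$ so that the functions $\kappa(y)$, $\mu(y)$ and $\psi(\tau/y)$ are
constant on the disc $\mathbb D=\{|y+1|\leq\rho\}$, for all $\tau$ in question. Put
$$V=\{z:|z-1|\leq\eps\rho^3\}.$$
By definition,
$$\Phi^{R,C}(\tau,z)=\int_C I^R(\tau/y,\eta)\,\mu(y)\,d^\times y,
\qquad \eta=N(y+z)/y^2 .$$

Let $z,z'\in V$ have the same norm, and let $\eta'$ correspond to $z'$. The polynomials
$N(y+z)$ and $N(y+z')$ differ only in the coefficients of $y$ and $y^2$, by at most
$\eps\rho^3$. So
$$|\eta'-\eta|\leq\eps\rho^3\max(1,|y|^{-1}).$$
For $y\notin\mathbb D$ we have $|\eta|=|y+1|^3|y|^{-2}$. Thus
$\min(|\eta|,|\eta|^{1/2})$ equals $|y|^{1/2}$ if $|y|>1$, equals $|y|^{-1}$ if
$|y|<1$, and exceeds $\rho^3$ if $|y|=1$. In each case Lemma~\ref{l:Kl}(a) applies.
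Hence the integral over $C-\mathbb D$ is the same for $z$ and $z'$.

For $y\in\mathbb D$ we have $|\eta|\leq1$ and $\ell_\kappa(\eta)=\ell_\kappa(N(y+z))$.
Put $s=y+1$. By Lemma~\ref{l:Kl}(b), the integral over $\mathbb D$ is a fixed non-zero
multiple of
$$\psi(-\tau)\int_{|s|\leq\rho}\bigl(\alpha+\beta\,\ell_\kappa(N(s+z-1))\bigr)\,ds
=\psi(-\tau)\bigl(\alpha'+\beta\,\Gamma_\kappa(z-1)\bigr),$$
where $\alpha'$ does not depend on $z$.
\end{proof}

\sssec{}

Let us say that a distribution $\Phi$ on $M_E$ is \emph{smooth in $z$} if the following
holds. For every $\phi\in C_c^\infty(M)$ supported on $\{|\det|=1\}$, the distribution
$$\xi\mapsto\langle\Phi,\phi\otimes\xi\rangle$$
on $\CO_E^\times$ is invariant under some open subgroup.

\begin{cor} \label{c:smooth}
If $\Phi_{\kappa,\mu}$ is smooth in $z$, then $\kappa\neq1$ and $\kappa\circ N=1$.
\end{cor}

\begin{proof}
Let $\phi$ be the characteristic function of a small neighborhood of an element of $M$
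of determinant $1$. The fiber integral
$$\mathsf m(d)=\int_{\det g=d}\phi(g)\,\psi(-\tr g)$$
is locally constant in $d$, and $\mathsf m(1)\neq0$.

Let $V^1\subset V$ be the subgroup of elements of norm $1$. Passing to the limit in
Proposition~\ref{p:sing}, we see that on $V$ the distribution
$\langle\Phi_{\kappa,\mu},\phi\otimes-\rangle$ is the sum of a $V^1$-invariant one and
the continuous function
$$c_0\,\mathsf m(N(z))\,\Gamma_\kappa(z-1).$$
By hypothesis, this function is then invariant under an open subgroup $V'\subset V^1$.

The function vanishes on $V\cap F$, hence on $(V\cap F)\cdot V'$. The latter is a
neighborhood of $1$, because $E=F\oplus\ker(\tr_{E/F})$. So $\Gamma_\kappa$ vanishes
near $0$, and by \eqref{e:homog} it vanishes everywhere. Now apply Lemma~\ref{l:germ}.
\end{proof}

\section{Comparison with the \texorpdfstring{$\gamma$}{gamma}-factor} \label{s:gamma}

To finish the proof of Theorem~\ref{t:main}, we check that the true kernel is smooth
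in $z$.

\ssec{What does it mean to represent the \texorpdfstring{$\gamma$}{gamma}-factor?}

\sssec{} \label{sss:represents}

We follow \cite[Sect.~3]{BK}. Let $\Phi$ be a distribution on
$\GL_2(F)\times E^\times$ supported on $\{\det g=N(z)\}$. Integrating against $\theta$
and restricting to $\{\val\det g=j\}$ gives a distribution $\Phi_{\theta,j}$ on
$\GL_2(F)$.

We say that $\Phi$ \emph{represents} the $\gamma$-factor if each $\Phi_{\theta,j}$ lies
in the Bernstein center \cite{BD}, and
$$\sum_j\sigma(\Phi_{\theta,j})\,q^{-js}$$
is the Laurent expansion of $\gamma(1-s,\sigma^\vee\times\pi_\theta^\vee,\psi)$ for
irreducible $\sigma$.

One may shift $s$, twist $\sigma$ and $\theta$ by fixed characters, drop the
contragredients, invert the factor, or multiply it by a non-zero number depending on
$(\sigma,\theta)$ but not on $s$. The argument below is unaffected by these changes.

\ssec{Proof of Theorem~\ref{t:main}}

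\sssec{}

Let $\phi\in C_c^\infty(\GL_2(F))$ be supported on $\{|\det|=1\}$ and bi-invariant
under a compact open subgroup $J$. The irreducible $\sigma$ with $\sigma^J\neq0$ lie in
finitely many Bernstein components. So their Langlands parameters $\varphi_\sigma$ are
trivial on a common open subgroup of the inertia group.

The local Langlands correspondence preserves $\gamma$-factors of pairs \cite{HT}, and
$$\varphi_\sigma\otimes\on{Ind}\theta\simeq\on{Ind}(\varphi_\sigma|_E\otimes\theta).$$
Let the conductor $a(\theta)$ be large in terms of $J$. Then
$\varphi_\sigma|_E\otimes\theta$ has no inertia invariants and has Artin conductor
$2a(\theta)$. So the $\gamma$-factor is a monomial in $q^{-s}$, whose degree tends to
infinity with $a(\theta)$ in absolute value. In particular, its constant term is zero.

\sssec{}

Thus $\Phi_{\theta,0}$ acts by zero on every irreducible representation with a
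$J$-fixed vector. It therefore annihilates the idempotent of $J$, and
$\langle\Phi_{\theta,0},\phi\rangle=0$.

So the distribution $\langle\Phi,\phi\otimes-\rangle$ on $\CO_E^\times$ has finitely
many non-zero Fourier coefficients, and it is invariant under an open subgroup.

Take $\phi$ supported on split regular elements, and absorb $h$ into $\phi$. We see
that $\Phi_{\kappa,\mu}$ is smooth in $z$. By Corollary~\ref{c:smooth},
$\kappa\neq1$ and $\kappa\circ N=1$.

Assertion (a) follows, since the conjecture is the case $\kappa=1$. For (b), local
class field theory gives $N(E^\times)=F^\times$ when the cubic extension $E$ is not
Galois. \qed

\section{Cyclic cubic extensions} \label{s:cyclic}

Here we prove Theorem~\ref{t:torus}. The character $\kappa$ will turn out to test
whether a certain curve of genus one has a rational point.

\ssec{Reduction to a statement about curves}

\sssec{}

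The domain of integration in \eqref{e:K} is compact, so $\CK$ is smooth in $z$. Hence
the ``only if'' direction follows from Corollary~\ref{c:smooth}, applied to
$M=(F^\times)^2$.

\sssec{}

Assume from now on that $\kappa\neq1$ and $\kappa\circ N=1$. Then $E/F$ is cyclic, with
Galois group $\mathfrak A_3\subset\fS_3$, and $\kappa$ has order $3$.

The group $\mathfrak A_3$ has a second action on $Y$, by cyclic permutation of the
pairs $(a_i,b_i)$. It preserves $f$ and $\omega$, and the corresponding twist is
$T_E\times T_E$.

Fix an $F$-point $(t,z,f)$ of $S_E\times\BA^1$ outside a suitable proper closed
subvariety. Let $\CE_0$ be the elliptic curve \eqref{e:curve} over $F$. Let $X$ be the
smooth compactification of the fiber of the second twist,
$$\{a\in T_E\mid N(a)=t_1,\ \tr_{E/F}(a+z/a)=f\}.$$
Both curves carry the differential $\omega_0=\omega/(\omega_S\wedge df)$.

\begin{prop} \label{p:curves}
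We have
$$\int_{\CE_0(F)}\kappa(u)\,|\omega_0|=\int_{X(F)}|\omega_0| .$$
\end{prop}

\sssec{}

Granting this, multiply both sides by $\psi_R(f)$ and integrate over $f$.
Lemma~\ref{l:conv} justifies the use of Fubini's theorem. Since
$\kappa(u)=\kappa(x)\kappa(y)$, the left side becomes a fixed multiple of
$\Phi^{R,F^\times}$ with $\mu=\kappa$. For large $R$, the right side becomes a fixed
multiple of $\CK$. This holds for almost all $(t,z)$, which proves
Theorem~\ref{t:torus}.

\ssec{Proof of Proposition~\ref{p:curves}}

\sssec{}

As in Sect.~\ref{sss:cocycle}, the two actions of $\mathfrak A_3$ differ by a cocycle
with values in $\CE(k)$. By Lemma~\ref{l:MW},
$$H^1(\mathfrak A_3,\CE(k))\simeq\BZ/3,$$
generated by the cocycle that sends a generator of $\mathfrak A_3$ to $P_1$.

Specializing the cocycle shows that $X$ is a torsor under $\CE_0$, compatibly with
$\omega_0$. So the right side of the proposition equals the volume of $\CE_0(F)$ if the
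class $[X]\in H^1(F,\CE_0)$ vanishes, and equals zero otherwise.

The set $\{N(a)=t_1\}$ is compact, so $X(F)$ is empty when $|f|$ is large. Hence our
cocycle is not a coboundary. It follows that $[X]$ is, up to sign, the specialization of
the generator above.

\sssec{}

The divisor of $u$ on $\CE_0$ is the norm from $E$ of $P_1-O$. So the cyclic algebra
$(\kappa,u)$ defines a class in $\on{Br}(\CE_0)$. Its image in
$$\on{Br}(\CE_0)/\on{Br}(F)\simeq H^1(F,\CE_0)$$
is, up to sign, the cocycle sending a generator to $P_1-O$. Thus this image is $\pm[X]$.

The local invariant of the algebra at a point $P$ with $u(P)\neq0,\infty$ is given by
$\kappa(u(P))$. Near $O$ the function $y^3/u^2$ is close to $-1$, so
$u=(u/y)^3\cdot y^3/u^2$ is a cube. Hence the algebra is trivial at $O$.

\sssec{}

Lichtenbaum's theorem \cite{Li} says that evaluation defines a pairing
$$\on{Br}(\CE_0)\times\on{Pic}(\CE_0)\to\BQ/\BZ$$
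with trivial kernel on the left. Therefore $P\mapsto\kappa(u(P))$ extends to a character
of $\CE_0(F)$, and this character is trivial exactly when $[X]=0$. Its integral is the
volume of $\CE_0(F)$ in that case, and zero otherwise. \qed

\section{Bessel distributions} \label{s:Bessel}

In this section $E/F$ has arbitrary degree $n$, and $G=\GL_n(F)$. We prove
Theorem~\ref{t:Bessel}. The obstruction is again a failure of local constancy along
the scalars.

\ssec{Whittaker averages}

\sssec{}

Let $U\subset G$ be the upper unitriangular subgroup, and $\psi_U$ its standard
non-degenerate character. For a distribution $\Theta$ on $G$ and
$\phi\in C_c^\infty(G)$, put
$$\langle\Wh(\Theta),\phi\rangle=\lim_{U'}\int_{U'}\psi_U(u)^{-1}
\langle\Theta,\phi(\,\cdot\,u^{-1})\rangle\,du ,$$
provided the limit over compact open subgroups $U'\subset U$ exists.

Let $\pi$ be irreducible, $v\in\pi$ and $\check v\in\pi^\vee$. By
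\cite[Proposition~2.3]{LM}, the integrals
\begin{equation} \label{e:stable}
\int_{U'}\psi_U(u)^{-1}\langle\pi(u)v,\check v\rangle\,du
\end{equation}
are independent of $U'$ once it is large. Their limit is a Whittaker functional in $v$.
Since $\pi(\phi)$ has finite rank, the \emph{Bessel distribution}
$B_\pi:=\Wh(\Theta_\pi)$ is well defined.

\sssec{}

By a \emph{$\kappa$-operator} on $\pi$ we mean an invertible linear map $A$ with
$$A\pi(g)=\kappa(\det g)\pi(g)A .$$
It defines the twisted character $\Theta^A_\pi(\phi)=\tr(\pi(\phi)A)$.

\begin{lem} \label{l:twisted}
If $\pi$ is irreducible and generic, then $\Wh(\Theta_\pi^A)$ is a non-zero multiple of
$B_\pi$.
\end{lem}

\begin{proof}
The operator $A$ commutes with $U$. So it acts by a non-zero scalar on the line of
Whittaker functionals. Passing from $\Theta_\pi$ to $\Theta_\pi^A$ replaces $v$ by $Av$
in \eqref{e:stable}, which multiplies the limit by that scalar.
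\end{proof}

\ssec{Cyclic automorphic induction: a reminder}

\sssec{}

Let $d$ be the order of $\kappa$, and $K/F$ the cyclic extension that it defines. As
$\kappa\circ N=1$, we may assume that $K\subset E$. Put $r=n/d$, and embed
$$E^\times\subset H:=\GL_r(K)\subset G .$$

Let $\sigma$ be an irreducible tempered representation of $H$, and let $\pi$ be the
representation of $G$ whose parameter is induced from that of $\sigma$. We use the
following theorem of \cite{HH}; see also \cite{HI}, and \cite{He} for the compatibility
with parameters.

The representation $\pi$ admits a $\kappa$-operator $A$. The distribution
$\Theta^A_\pi$ is a locally integrable function, and there is a constant $c\neq0$ such
that
\begin{equation} \label{e:HH}
|D_G(g)|^{1/2}\,\Theta_\pi^A(g)
=c\,\kappa(\delta(g))\sum_\gamma|D_H(\gamma)|^{1/2}\,\Theta_\sigma(\gamma)
\end{equation}
for regular semisimple $g$. The sum is over the conjugacy classes in $H$ that are
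$G$-conjugate to $g$. The same holds with $\kappa^{-1}$ in place of $\kappa$.

\begin{rem}
In \cite{HH} the transfer factor at $\gamma\in H$ is written as $\kappa$ of a fixed
multiple of $\widetilde\Delta(\gamma)$. This is the product of the pairwise resultants of
the Galois conjugates of the characteristic polynomial of $\gamma$ over $K$.
Diagonalizing $\gamma$ and applying the Vandermonde formula gives
$$\delta(\gamma)=\on{const}\cdot\widetilde\Delta(\gamma)\cdot
N_{K/F}\bigl({\det}_K(e,\gamma e,\dots,\gamma^{r-1}e)\bigr).$$
So that factor is a constant multiple of $\kappa(\delta(\gamma))$.
\end{rem}

\ssec{Proof of Theorem~\ref{t:Bessel}}

\sssec{}

Assume (ii), so that $K=E$ and $r=1$. Then \eqref{e:HH}, with $\sigma=\theta$, says that
$\Theta^A_{\pi_\theta}=c\,S_{\kappa,\theta}$. The representation $\pi_\theta$ is
tempered, hence generic, and (i) follows from Lemma~\ref{l:twisted}.

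\sssec{}

Now assume (i), and suppose that $r\geq2$. We will reach a contradiction by testing
against a supercuspidal matrix coefficient.

Let $K'/K$ be unramified of degree $r$; then $K'/F$ is abelian. Choose a unitary
character of $K'^\times$ whose conjugates over $F$ are distinct. Inducing its parameter
to $K$ and to $F$ gives \emph{supercuspidal} representations $\sigma$ of $H$ and $\pi$ of
$G$. Let $A$ be a $\kappa$-operator on $\pi$.

For $v\in\pi$ and $\check v\in\pi^\vee$, let $\phi_v\in C_c^\infty(G)$ equal
$\langle\pi(g)v,\check v\rangle$ if $|\det g|=1$, and zero otherwise. For regular
$z\in\CO_E^\times$, put
$$\Xi(z)=|D_H(z)|^{1/2}\sum_{\iota\in\on{Gal}(K/F)}\Theta_{\sigma^\iota}(z).$$

\begin{lem} \label{l:coeff}
There is a constant $c_1\neq0$, independent of $\theta$, $v$ and $\check v$, such that
$$\langle S_{\kappa,\theta},\phi_v\rangle
=c_1\,\langle Av,\check v\rangle\int_{\CO_E^\times}\theta(z)\,\Xi(z)\,dz .$$
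\end{lem}

\begin{proof}
By the Weyl integration formula, the left side is a fixed non-zero multiple of
$$\int_{\CO_E^\times}\theta(z)\,|D_G(z)|^{1/2}\kappa(\delta(z))\,\mathsf O(z)\,dz,
\quad
\mathsf O(g):=\int_{G/F^\times}\kappa(\det x)\langle\pi(xgx^{-1})v,\check v\rangle\,dx .$$

We have $\kappa(\det x)\pi(x^{-1})=A^{-1}\pi(x^{-1})A$. Let $\chi$ be a test function
supported on regular elliptic elements. Schur orthogonality gives
\begin{align*}
\int_G\chi(g)\,\mathsf O(g)\,dg
&=\int_{G/F^\times}\langle\pi(x)\pi(\chi)A^{-1}\pi(x^{-1})Av,\check v\rangle\,dx\\
&=\deg(\pi)^{-1}\tr(\pi(\chi)A^{-1})\,\langle Av,\check v\rangle ,
\end{align*}
where $\deg(\pi)$ is the formal degree. Hence
$\mathsf O(z)=\deg(\pi)^{-1}\langle Av,\check v\rangle\,\Theta_\pi^{A^{-1}}(z)$.

It remains to apply \eqref{e:HH} to the $\kappa^{-1}$-operator $A^{-1}$. The classes
$\gamma$ that occur are the $\on{Gal}(K/F)$-conjugates of the class of $z$.
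\end{proof}

\sssec{}

The function $\phi_v(\,\cdot\,u^{-1})$ equals $\phi_{\pi(u^{-1})v}$. So the lemma gives
$$\langle\Wh(S_{\kappa,\theta}),\phi_v\rangle
=c_1\int_U\psi_U(u)^{-1}\langle\pi(u^{-1})Av,\check v\rangle\,du\cdot
\int_{\CO_E^\times}\theta(z)\,\Xi(z)\,dz .$$
The integrand over $U$ has compact support. Since $\pi$ is supercuspidal and generic, we
can choose $v$ and $\check v$ so that this integral is non-zero.

On the other hand, $\pi_\theta(\phi_v)=0$ unless $\pi_\theta$ is an unramified twist of
$\pi^\vee$. That condition bounds the conductor of $\theta$. So
$\langle B_{\pi_\theta},\phi_v\rangle=0$ when the conductor of $\theta$ is large.

By (i), only finitely many Fourier coefficients of $\Xi$ are non-zero. Thus $\Xi$ agrees
almost everywhere with a locally constant function on $\CO_E^\times$.

\sssec{}

By the Jacquet--Langlands correspondence \cite{DKV}, on regular elliptic elements
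$(-1)^{r-1}\Theta_{\sigma^\iota}$ is the character of a finite-dimensional smooth
representation of the multiplicative group of a division algebra. Near $1$ it is
therefore a positive integer constant.

Hence, near $1$, the function $\Xi$ is a non-zero multiple of $|D_H|^{1/2}$. Since
$r\geq2$, this is non-zero almost everywhere and tends to $0$ as $z\to1$. No locally
constant function has both properties.

This contradiction shows that $r=1$, which is (ii). \qed

\end{document}
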